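\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\begin{document}

\title{SPARSE COUPLING REDUCES FINITE NOISE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a sparse lattice of $N$ noisy chaotic maps can reduce the mean square deviation from the noise free orbit by a factor $(1-O(\sigma))N$. The noise amplitude $\sigma$ is small but stays fixed as $N$ grows, and the result holds for the full nonlinear dynamics. Each node needs a constant number of inputs if the map is a polynomial, and $O(\ln N)$ inputs if it is analytic. With high probability, an orbit with Lyapunov exponent $\Lambda$ is followed for $(1+o(1))\ln N/(2\Lambda)$ steps. For Gaussian noise no coupling improves this time. We also find the threshold for the number of inputs. To follow every orbit of the fully chaotic quadratic map for a time that grows with $N$, 17 inputs per node suffice and 15 do not.
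\end{abstract}

\maketitle

\section{Introduction}

We study how much noise a lattice of chaotic maps can remove when the noise is finite and each node reads only a few others. Kia, Kia, Lindner, Sinha and Ditto \cite{Kia} showed that optimal global coupling of $N$ maps \cite{Kaneko} divides the variance of the noise deviation by $N$. They call this factor the noise robustness $R$. Their law $R=N$ is derived to first order in the noise amplitude $\sigma$, and every node must read the whole lattice. As they point out, second order terms are not filtered. These terms leave a bias of order $\sigma^2$, which at fixed noise exceeds the filtered deviation $\sigma/\sqrt N$ in a large lattice.

Later work compared topologies by simulation and linear stability analysis \cite{Topology}, and found superlinear robustness under special conditions on the nonlinearity \cite{Superlinear}. For diffusively coupled flows that are robust to perturbations, Tabareau, Slotine and Pham \cite{Tabareau} had proved a nonlinear bound. It contains a curvature term in addition to $\sigma/\sqrt N$, which they remove by taking infinitely strong coupling.

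Here we remove both the linearization and the global coupling. We construct a sparse lattice that behaves like one map with noise $\sigma/\sqrt N$, apart from a local jitter of order $\sigma$ that the chaos does not amplify. For a polynomial map, the number $k$ of inputs need only be at least the degree and exceed $e^{2\Lambda_*}$, where $\Lambda_*$ is the fastest expansion rate of any orbit. Below $e^{2\Lambda_*}$ every coupling fails. To our knowledge, the factor $N$ has not previously been obtained for chaotic orbits at fixed noise with boundedly many inputs.

The construction has two known ingredients. The wiring is the de Bruijn graph, which Delvenne, Carli and Zampieri \cite{Delvenne} showed to be the fastest for linear averaging. The coupling function is the polar form of the map \cite{Ramshaw}, which is the symmetric unbiased estimator of Halmos and Hoeffding \cite{Halmos,Hoeffding}. The same algebra produces the polynomial mean field maps of Boolean networks \cite{Drossel}. The aim of reliable operation at fixed noise goes back to von Neumann \cite{Neumann}, and our threshold is analogous to the fan-in thresholds of noisy Boolean circuits \cite{Evans,Makur}. The main work below is to control the nonlinear fluctuations after the loops of the graph have made the inputs dependent.

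Section~\ref{Model} defines the lattice. Section~\ref{Theory} derives its noise robustness (Theorem 1) and the limits on all couplings (Theorem 2). Section~\ref{Examples} works out examples, and Section~\ref{End} concludes.

\section{Coupled Map Lattice}\label{Model}

Let $f$ be a real analytic map of a compact interval $I$ into itself. The noise free orbit of $x^0\in I$ is $\xi_i=f^{(i)}[x^0]$. Write
\begin{equation}
\lambda_i=f'[\xi_{i-1}],\qquad P_{r,i}=|\lambda_{r+1}\cdots\lambda_i|,\qquad
\Lambda_*=\lim_{i\to\infty}\frac1i\ln\max_{x^0\in I}P_{0,i},
\end{equation}
with $P_{i,i}=1$. We call an orbit \emph{chaotic} if $\Lambda=\lim i^{-1}\ln P_{0,i}$ exists and is positive. In that case $\ln|\lambda_i|=o(i)$ and $\sum_iP_{0,i}^{-1}<\infty$. We assume $\Lambda_*>0$, and $k_0$ denotes the smallest integer greater than $e^{2\Lambda_*}$.

The $N=k^m$ nodes are the words $n=n_1\ldots n_m$ in the letters $1,\ldots,k$. The inputs of $n$ are the $k$ words $n(a)=n_2\ldots n_ma$. The lattice evolves by
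\begin{equation}\label{Lattice}
x_n^0=x^0+\sigma\delta_n^0,\qquad
x_n^{i+1}=F\big[x_{n(1)}^i,\ldots,x_{n(k)}^i\big]+\sigma\delta_n^{i+1}.
\end{equation}
The $\delta_n^i$ are independent and identically distributed, with mean zero, variance one and all moments finite. This includes the Gaussian noise of Ref.~\cite{Kia}.

The coupling $F$ is the polar form of a real polynomial $g[x]=\sum_{h\le k}g_h(x-\xi)^h$,
\begin{equation}\label{Polar}
F[x_1,\ldots,x_k]=\sum_{h=0}^k g_h\binom kh^{-1}\sum_{|J|=h}\ \prod_{a\in J}(x_a-\xi),
\end{equation}
where $J\subset\{1,\ldots,k\}$. It is the only symmetric function that is affine in each argument and has $F[x,\ldots,x]=g[x]$, so it does not depend on the expansion point $\xi$. For independent inputs it has no bias:
\begin{equation}\label{Unbiased}
\E F[U_1,\ldots,U_k]=F[\E U_1,\ldots,\E U_k].
\end{equation}
The coupling uses no knowledge of $x^0$, of $\sigma$, or of the noise law.

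We let $m\to\infty$, allowing $k$ and $g$ to depend on $m$ provided that
\begin{equation}\label{Admissible}
k\ge k_0,\qquad |f-g|\le 1/N\ \text{ on a fixed complex neighborhood of } I.
\end{equation}
For polynomial $f$ we take $g=f$ and any constant $k\ge\max(k_0,\deg f)$. For general $f$, the Chebyshev series converges geometrically on an ellipse around $I$ \cite{Trefethen}. A large multiple of $m\ln m$ then serves as $k$, so $k=O(\ln N)$.

\section{Theoretical Analysis}\label{Theory}

To first order, an isolated map has mean square deviation $\sigma^2S_i$ at step $i$ \cite{Kia}, where we keep the most recent noise term. We use this as the benchmark for noise robustness:
\begin{equation}\label{Robustness}
S_i=\sum_{r=0}^iP_{r,i}^2,\qquad R=\frac{\sigma^2S_i}{\text{mean square deviation from }\xi_i}.
\end{equation}
The denominator includes any bias.

Fix a chaotic orbit, a noise amplitude $\sigma>0$, and two numbers $A>1$ and $\kappa>0$ to be chosen at the end. We follow the lattice up to any step $T\ge1$ with
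\begin{equation}\label{Window}
\frac{\sigma}{\sqrt N}H_T\le\kappa,\qquad H_T=\sum_{j=0}^{T-1}\frac{P_{0,j}}{|\lambda_{j+1}|}.
\end{equation}
Since $\ln H_T=\Lambda T+o(T)$, the largest such $T$ is $(1+o(1))\ln N/(2\Lambda)$. Estimates for large $N$ are uniform in these $T$. The letter $C$ denotes constants that depend only on $f$, the neighborhood in Eq.~(\ref{Admissible}), and the noise law. We write $\E[Y;G]$ for $\E[Y\mathbf 1_G]$.

Choose $L$ with $e^{\Lambda_*}<L<\sqrt{k_0}$, and set
\begin{equation}
\theta=L/\sqrt k,\qquad \theta_0=L/\sqrt{k_0}=k_0^{-12\alpha},\qquad \ell=\lfloor m/2\rfloor .
\end{equation}
The second equation defines $\alpha>0$. Then $\theta\le\theta_0<1$ and $\theta\le k^{-12\alpha}$, so $\theta^\ell\le N^{-4\alpha}$ for $m\ge2$. Fix an even $p\ge\max(4,2/\alpha)$, put $M=p^p$, and measure random variables in the norm
\begin{equation}
\|Y\|_*=\max\big(\|Y\|_2,\ \|Y\|_p/M\big).
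\end{equation}

\subsection{One step}

This norm controls high moments, yet it shrinks under averaging at the same rate as a standard deviation. For independent centered $Y_1,\ldots,Y_k$,
\begin{equation}\label{Average}
\Big\|\sum_aY_a\Big\|_*\le\sqrt k\,\max_a\|Y_a\|_* .
\end{equation}
To see this, scale the maximum to one. The bound on the second moment is immediate. H\"older's inequality gives $\E|Y_a|^q\le M^{p(q-2)/(p-2)}$ for $2\le q\le p$. Expand $\E(\sum Y_a)^p$ over the at most $p^p$ partitions of the factors into blocks of equal index. Partitions with a singleton contribute zero, and the one block partition contributes at most $kM^p$. A partition with $2\le h\le p/2$ blocks contributes at most $k^hM^{p(p-2h)/(p-2)}\le k^{p/2}M^{p-2}$. The total is at most $k^{p/2}M^p(1/2+p^{-p})$, which proves Eq.~(\ref{Average}).

Now let $\xi\in I$, and let $(U_a,V_a)$, $a=1,\ldots,k$, be independent pairs with
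\begin{equation}\label{Pairs}
\E U_a=\E V_a=\mu_a,\qquad \|U_a-\xi\|_*\le\eta,\qquad\|V_a-\xi\|_*\le\eta,\qquad \eta\ge1/N .
\end{equation}
Let $u_J=\prod_{a\in J}(U_a-\mu_a)$, and define $v_J$ likewise. Expanding $F$ about $\mu$ gives the exact identity
\begin{equation}\label{Expansion}
F[U]-F[V]=\sum_{J\ne\emptyset}c_J(u_J-v_J),\qquad
c_J=\binom kh^{-1}\sum_{l=0}^{k-h}\binom{h+l}h g_{h+l}\,e_{J,l}.
\end{equation}
Here $h=|J|$, and $e_{J,l}$ is the mean of the products of $l$ factors $\mu_a-\xi$ with distinct $a\notin J$, so $|e_{J,l}|\le\eta^l$. By Eq.~(\ref{Admissible}) and Cauchy's estimates, there is a constant $b$ with $|g_h|\le b^h$ for $h\ge1$ and $|g_1-f'[\xi]|\le b/N$. For $\eta\le1/(4b)$ it follows that
\begin{equation}\label{Coefficients}
\big|kc_{\{a\}}-f'[\xi]\big|\le C\eta,\qquad |c_J|\le2(2b)^h\binom kh^{-1}.
\end{equation}

For the terms with $|J|\ge2$ we use Rio's inequality \cite{Rio}: if $q\ge2$ and $\E[Y|X]=0$, then $\|X+Y\|_q^2\le\|X\|_q^2+(q-1)\|Y\|_q^2$. The terms with $a\in J$ have mean zero given the other pairs, and the remaining terms depend only on those pairs. We may therefore split the sum on $a=1,\ldots,k$ in turn, and the term $J$ collects a factor $(q-1)^{|J|}$.

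Take $q=2$ or $q=p$, and let $d_a=\|U_a-V_a\|_q$. Replacing one factor at a time gives $\|u_J-v_J\|_q^2\le h(2M\eta)^{2h-2}\sum_{a\in J}d_a^2$. Since $\binom kh\ge k/h$,
\begin{equation}\label{Nonlinear}
\Big\|\sum_{|J|\ge2}c_J(u_J-v_J)\Big\|_q^2
\le\frac1{k^2}\sum_ad_a^2\ \sum_{h\ge2}4h^3(4pb^2)^h(2M\eta)^{2h-2}
\le\frac{C\eta^2}{k^2}\sum_ad_a^2
\end{equation}
for small $\eta$. Apply Eq.~(\ref{Average}), or orthogonality, to the terms with $|J|=1$. We obtain constants $B$ and $\eta_0$, independent of $k$ and $N$, such that Eq.~(\ref{Pairs}) with $\eta\le\eta_0$ implies
\begin{align}
\|F[U]-F[V]\|_*&\le\frac{|f'[\xi]|+B\eta}{\sqrt k}\,\max_a\|U_a-V_a\|_*,\label{StepStar}\\
\|F[U]-F[V]\|_2^2&\le\frac{(|f'[\xi]|+B\eta)^2}{k}\cdot\frac1k\sum_a\|U_a-V_a\|_2^2.\label{StepTwo}
\end{align}

We shrink $\eta_0$ so that all points within $\eta_0$ of $I$ lie in the neighborhood of Eq.~(\ref{Admissible}), and so that every orbit in $I$ satisfies
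\begin{equation}\label{Growth}
\prod_{j=r+1}^i\big(|\lambda_j|+B\eta_0\big)\le C_0L^{i-r}
\end{equation}
with a constant $C_0\ge1$. This is possible because $\max_{x^0}P_{0,h}<L^h$ for some $h$. That strict inequality survives a small change in each factor, and the product can be cut into blocks of length $h$. Finally we set
\begin{equation}\label{Sigma}
\rho=\frac{2C_0\|\delta\|_*}{1-\theta_0}\,\sigma,\qquad\text{and require}\qquad (C_0+1)\rho\le\eta_0/2 .
\end{equation}
This requirement has the form $\sigma\le\sigma_0$. It is our only restriction on the noise amplitude, and it involves neither $N$ nor the orbit.

\subsection{Several steps}

Let $\F_s$ be generated by the noise through step $s$, and let it be trivial for $s<0$. Write $\|\cdot\|_{*s}$ for the norm computed conditionally on $\F_s$. An \emph{$s$-version} is a run of the lattice in which the noise of some fixed set of steps later than $s$ is switched off. The \emph{forecast} $X_n^{i|s}$ is the version in which all noise later than $s$ is switched off. The effect of the noise of step $r$ is
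\begin{equation}
\Delta_n^{i|r}=X_n^{i|r}-X_n^{i|r-1},
\end{equation}
which vanishes for $r<0$. The wiring gives these quantities two useful properties.

First, for $0\le j<m$, the ancestors of the input $n(a)$ that lie $j$ steps back all have the letter $a$ in position $m-j$. At any step $i\le s+m$, the $k$ inputs of a node therefore involve disjoint sets of noise terms later than $s$. Given $\F_s$ they are independent, jointly in all $s$-versions. By Eq.~(\ref{Unbiased}) and induction, every $s$-version $U$ satisfies
\begin{equation}\label{Martingale}
\E[U_n^i|\F_s]=X_n^{i|s}\quad(i\le s+m+1),\qquad\text{and so}\qquad
\E[\Delta_n^{i|r}|\F_{r-1}]=0\quad(i\le r+m).
\end{equation}

Second, for $0\le j\le m$, both $X_n^{r+j|r}$ and $\Delta_n^{r+j|r}$ depend on $n$ only through the suffix $n_{j+1}\ldots n_m$. They involve the noise of step $r$ only at words that begin with this suffix. Hence the $k^{m-j}$ values of $\Delta^{r+j|r}$ are independent given $\F_{r-1}$. For $j=m$ we find that $z^i=X_n^{i|i-m}$ is the same at all nodes. A synchronized lattice without noise iterates $g$, so we have the exact decomposition
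\begin{equation}\label{Decomposition}
z^0=x^0,\qquad z^{i}=g[z^{i-1}]+\Delta^{i|i-m},\qquad
x_n^i=z^i+\sum_{r=i-m+1}^{i}\Delta_n^{i|r}.
\end{equation}

We can now iterate the one step bound. Let $\max(s,0)\le r\le i\le s+m+1$, and let $U$ be an $s$-version. Suppose that at all nodes
\begin{equation}\label{TreeHyp}
|X_n^{j|s}-\xi_j|\le\eta_0/2\quad(r\le j<i),\qquad \|U_n^r-X_n^{r|s}\|_{*s}\le\rho'\le\rho .
\end{equation}
Let $D_j=\max_n\|U_n^j-X_n^{j|s}\|_{*s}$. As long as $D_j\le\eta_0/2$, Eq.~(\ref{StepStar}) gives $D_{j+1}\le(|\lambda_{j+1}|+B\eta_0)D_j/\sqrt k+\sigma\|\delta\|_*$. By Eqs.~(\ref{Growth}) and (\ref{Sigma}), induction yields
\begin{equation}\label{Tree}
\|U_n^j-X_n^{j|s}\|_{*s}\le C_0\rho'\theta^{j-r}+\rho/2\qquad(r\le j\le i),
\end{equation}
which is indeed at most $\eta_0/2$. The term $\rho/2$ is absent if $U$ has no noise after step $r$. If a second $s$-version $V$ satisfies Eq.~(\ref{TreeHyp}) and has the same noise as $U$ after step $r$, then Eq.~(\ref{StepStar}) also gives
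\begin{equation}\label{Forget}
\max_n\|U_n^i-V_n^i\|_{*s}\le C_0\theta^{i-r}\max_n\|U_n^r-V_n^r\|_{*s}.
\end{equation}

These bounds hold for every orbit, chaotic or not. When $g=f$, the choice $s=-1$, $r=0$, $\rho'=\sigma\|\delta\|_*$ gives
\begin{equation}\label{AllOrbits}
\E(x_n^i-\xi_i)^2\le\rho^2=C\sigma^2\qquad\text{for all }x^0\in I\text{ and }i\le m=\log_kN .
\end{equation}

\subsection{Further iterations}

After $m$ steps the inputs are no longer independent. We show that the hypotheses of Eq.~(\ref{Tree}) nevertheless renew themselves with high probability.

Let $w_j=A\sigma P_{0,j}/\sqrt N$. Equation~(\ref{Window}) gives $w_j\le CA\kappa$ for $j\le T$, and we take $\kappa$ so small that $w_j\le\eta_0/4$. At each \emph{stage} $s\ge-m$ consider four conditions, required at all nodes:
\begin{align*}
\text{(i)}\quad&\|x_n^{s+\ell}-X_n^{s+\ell|s}\|_{*s}\le\rho,\\
\text{(ii)}\quad&\|\Delta_n^{s+1+\ell|s+1}\|_{*s}\le N^\alpha\theta^\ell,\\
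\text{(iii)}\quad&|\Delta_n^{s+j|s}|\le N^{2\alpha}\theta^j\quad\text{for }\ell\le j<m,\\
\text{(iv)}\quad&|z^{s+m}-\xi_{s+m}|\le w_{s+m}.
\end{align*}
An inequality about a step outside $[0,T]$ is omitted. Let $G_s\in\F_s$ be the event that the conditions hold at all stages through $s$. We bound the probability that $G_{s-1}$ holds and a condition fails at stage $s$.

On $G_s$ the forecasts are accurate. Write $X_n^{j|s}=z^j+\sum_{r=j-m+1}^s\Delta_n^{j|r}$ and use (iii), (iv) and $\theta^\ell\le N^{-4\alpha}$. For large $N$,
\begin{equation}\label{Forecast}
|X_n^{j|s}-\xi_j|\le w_j+N^{-\alpha}\le\eta_0/2\qquad(s+\ell\le j\le s+m,\ \ 0\le j\le T).
\end{equation}
We also use Markov's inequality. Since $\|W\|_{*r}^p\le\E[|W|^p|\F_r]$, for $s\le r$ we have
\begin{equation}\label{Markov}
\Pr\big(\|W\|_{*r}>u\,\big|\,\F_s\big)\le\big(M\|W\|_{*s}/u\big)^p .
\end{equation}

\emph{Negative stages.} Condition (iii) is trivial for $s<0$, and (ii) is trivial for $s<-1$. For (i) with $s<0$, the forecasts at steps $j<s+\ell$ equal $z^j$, which is controlled by (iv) on $G_{s-1}$. Equation~(\ref{Tree}) with $r=0$ and $\rho'=\sigma\|\delta\|_*$ then gives (i).

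\emph{Condition (i) at stage $r\ge0$.} Put $s=r-\ell$ and condition on $\F_s$, within $G_s$. Since $2\ell\le m$, Eq.~(\ref{Forecast}) and condition (i) at stage $s$ give Eq.~(\ref{TreeHyp}) for the true run, with $i=r+\ell$. Let $V$ be the version without the noise of steps $s+1,\ldots,r$, so that $V^r=X^{r|s}$. Put $W=x_n^{r+\ell}-V_n^{r+\ell}$. Equations~(\ref{Tree}) and (\ref{Forget}) give
\begin{equation}
\|V_n^{r+\ell}-X_n^{r+\ell|s}\|_{*s}\le\rho/2,\qquad \|W\|_{*s}\le C_0\rho\,\theta^\ell .
\end{equation}
The law of $V$ given $\F_r$ is the same as its law given $\F_s$. Hence, by Eq.~(\ref{Martingale}),
\begin{equation}
x_n^{r+\ell}-X_n^{r+\ell|r}=\big(V_n^{r+\ell}-X_n^{r+\ell|s}\big)+W-\E[W|\F_r],
\end{equation}
and the norm of this given $\F_r$ is at most $\rho/2+2\|W\|_{*r}$. By Eq.~(\ref{Markov}) with $u=\rho/4$, condition (i) fails at a given node with probability at most $(4MC_0\theta^\ell)^p\le CN^{-2}$.

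\emph{Condition (ii) at stage $r-1$, for $r\ge0$.} Keep $s=r-\ell$, and compare the versions $X^{\cdot|r}$ and $X^{\cdot|r-1}$. At step $r$ they equal $x^r$ and $\E[x^r|\F_{r-1}]$. Both satisfy Eq.~(\ref{TreeHyp}), the second by Jensen's inequality, and they differ by $\sigma\delta^r$. Equation~(\ref{Forget}) gives $\|\Delta_n^{r+\ell|r}\|_{*s}\le C\theta^\ell$. By Eq.~(\ref{Markov}), the failure probability at a node is at most $CN^{-\alpha p}\le CN^{-2}$.

\emph{Condition (iii) at stage $r\ge0$.} Condition on $\F_{r-1}$, within $G_{r-1}$. Start Eq.~(\ref{Tree}) for $X^{\cdot|r}$ at step $r+\ell$. There (ii) allows $\rho'=N^\alpha\theta^\ell$, which is less than $\rho$ for large $N$. Thus
\begin{equation}\label{Upper}
\|\Delta_n^{r+j|r}\|_{*(r-1)}\le C_0N^\alpha\theta^j\qquad(\ell\le j\le m,\ \ r+j\le T).
\end{equation}
The failure probability is again at most $CN^{-2}$ for each $n$ and $j$.

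Summing over nodes and stages, the first failure involves (i), (ii) or (iii) with probability $O(mT/N)=o(1)$. Condition (iv) requires a sharper estimate of the variance.

\subsection{Noise robustness}

Let $0\le r\le i\le\min(r+m,T)$. Define
\begin{equation}
\eta_{r,j}=w_j+2N^{-\alpha}+C_0\rho\,\theta_0^{\,j-r}\le\eta_0,\qquad
Q_{r,i}=\prod_{j=r}^{i-1}\big(|\lambda_{j+1}|+B\eta_{r,j}\big).
\end{equation}
We apply Eq.~(\ref{StepTwo}) to $X^{\cdot|r}$ and $X^{\cdot|r-1}$, whose difference at step $r$ has second moment $\sigma^2$. For the first $\ell$ steps we condition on $\F_{r-\ell}$, within $G_{r-\ell}$. By Eqs.~(\ref{Tree}) and (\ref{Forecast}), both versions are within $\eta_{r,j}$ of $\xi_j$ at step $j$. For the remaining steps we condition on $\F_{r-1}$, within $G_{r-1}$, where the same holds by Eqs.~(\ref{Forecast}) and (\ref{Upper}).

The second range bounds the conditional second moment at step $i$ by a nonrandom factor times an average of the conditional second moments at step $r+\ell$. The first range bounds their expectations, because $G_{r-1}\subset G_{r-\ell}$. Therefore
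\begin{equation}\label{Variance}
\E\big[(\Delta_n^{i|r})^2;G_{r-1}\big]\le\frac{\sigma^2Q_{r,i}^2}{k^{i-r}},\qquad
\E\big[(\bar\Delta^{i|r})^2;G_{r-1}\big]\le\frac{\sigma^2Q_{r,i}^2}{N}.
\end{equation}
A bar denotes the mean over nodes. The second bound follows from the first because this mean averages $k^{m-(i-r)}$ conditionally independent centered values.

We next compare $Q$ with $P$. Equation~(\ref{Window}) gives $\sum_{j<T}w_j/|\lambda_{j+1}|\le A\kappa$. Also $\sum_{j<T}N^{-\alpha}/|\lambda_{j+1}|=o(1)$, since $T=O(\ln N)$ and $\ln|\lambda_j|=o(j)$. Hence
\begin{equation}\label{QP}
Q_{r,i}\le e^{BA\kappa+o(1)}\,\Pi_rP_{r,i},\qquad
\Pi_r=\prod_{j\ge r}\Big(1+\frac{BC_0\rho\,\theta_0^{\,j-r}}{|\lambda_{j+1}|}\Big).
\end{equation}

The factor $\Pi_r$ accounts for close passes to critical points, and it satisfies $\ln\Pi_r=o(r)$. To check this, fix $\tau>0$ and let $h=\lceil\tau r\rceil$. The first $h$ factors have product at most $C^h/P_{r,r+h}\le e^{C\tau r+o(r)}$. In the other factors $j-r\ge\tau j/(1+\tau)$, so their product tends to one as $r\to\infty$. Since $\tau$ is arbitrary, the claim follows.

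Consequently $\Gamma=\sum_r\Pi_r^2/P_{0,r}^2$ is finite, even at $\sigma=\sigma_0$. Each $\Pi_r^2-1$ is a power series in $\sigma$ with nonnegative coefficients and no constant term, so it is at most $\sigma/\sigma_0$ times its value at $\sigma_0$. Using $P_{r,i}=P_{0,i}/P_{0,r}$, we obtain
\begin{equation}\label{SumPi}
\sum_{r=0}^i\Pi_r^2P_{r,i}^2\le S_i+c\,\sigma P_{0,i}^2\le(1+c\,\sigma)S_i,
\end{equation}
where $c$ depends on the orbit but not on $i$, $\sigma$ or $N$.

We return to condition (iv). The sum
\begin{equation}
Y_s=\sum_{r=0}^s\frac{\mathbf 1_{G_{r-1}}\,\Delta^{r+m|r}}{\lambda_1\cdots\lambda_{r+m}}\qquad(s\le T-m),
\end{equation}
which is zero for $s<0$, is a martingale by Eq.~(\ref{Martingale}). For small $A\kappa$ and large $N$, Eqs.~(\ref{Variance}) and (\ref{QP}) give $\E Y_s^2\le2\Gamma\sigma^2/N$. On $G_{i-m-1}$, for each $j<i$, the number $g[z^j]-\xi_{j+1}$ differs from $\lambda_{j+1}(z^j-\xi_j)$ by at most $Cw_j^2+1/N$. Solving Eq.~(\ref{Decomposition}) on this event gives
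\begin{equation}\label{Scalar}
\big|z^i-\xi_i-\lambda_1\cdots\lambda_iY_{i-m}\big|
\le P_{0,i}\sum_{j<i}\frac{Cw_j^2+1/N}{P_{0,j+1}}
\le\beta\,\frac{\sigma P_{0,i}}{\sqrt N},\qquad \beta=CA^2\kappa+o(1).
\end{equation}
If $\beta\le1$, a first failure of (iv) requires $\max_s|Y_s|\ge(A-1)\sigma/\sqrt N$. Doob's inequality bounds the probability of this by $2\Gamma/(A-1)^2$. Altogether,
\begin{equation}
\Pr(G_T)\ge1-2\Gamma/(A-1)^2-o(1).
\end{equation}

On $G_T$, Eq.~(\ref{Decomposition}) shows that $\bar x^i-\xi_i$ equals
\begin{equation}\label{Orthogonal}
\lambda_1\cdots\lambda_iY_{i-m}+\sum_{r=\max(0,i-m+1)}^i\mathbf 1_{G_{r-1}}\bar\Delta^{i|r}
\end{equation}
up to the remainder in Eq.~(\ref{Scalar}), which is at most $\beta\sigma\sqrt{S_i/N}$. Terms with different $r$ are orthogonal. By Eqs.~(\ref{Variance})--(\ref{SumPi}), the second moment of Eq.~(\ref{Orthogonal}) is at most $e^{2BA\kappa+o(1)}(1+c\,\sigma)\sigma^2S_i/N$.

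For a single node, $\Delta_n$ replaces $\bar\Delta$. By Eqs.~(\ref{Growth}) and (\ref{Variance}), the last sum then has second moment at most $C_0^2\sigma^2/(1-\theta_0^2)$. We now choose $A$ large, then $\kappa$ small, and then $N$ large. This proves our main result.

\medskip\noindent
\textbf{Theorem 1.} \emph{For lattices satisfying Eqs.~(\ref{Lattice}), (\ref{Polar}) and (\ref{Admissible}), there are constants $\sigma_0>0$ and $C$, and for each chaotic orbit a constant $c$, with the following property. Given $0<\sigma\le\sigma_0$ and $\varepsilon>0$, there is a $\kappa>0$ such that, for all large $N$ and all $T\ge1$ with $\sigma H_T\le\kappa\sqrt N$, some event $G$ of probability at least $1-\varepsilon$ satisfies}
\begin{align}
\E\big[(\bar x^i-\xi_i)^2;G\big]&\le(1+c\,\sigma+\varepsilon)\,\frac{\sigma^2S_i}{N},\label{MainMean}\\
\E\big[(x_n^i-\xi_i)^2;G\big]&\le(1+c\,\sigma+\varepsilon)\,\frac{\sigma^2S_i}{N}+C\sigma^2\label{MainNode}
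\end{align}
\emph{for every node $n$ and every $i\le T$. The largest allowed $T$ is $(1+o(1))\ln N/(2\Lambda)$.}
\medskip

Thus on $G$ the lattice mean has $R\ge N/(1+c\,\sigma+\varepsilon)$ at every step. Each node has the same reduction of the exponentially growing part of its deviation, so no external averager is needed. A floor of order $\sigma^2$ in Eq.~(\ref{MainNode}) is unavoidable even with global coupling, because every node receives fresh noise.

\subsection{Limits on any coupling}

Now let the noise be Gaussian and the lattice arbitrary. At each step a node may apply any measurable function to the states of its inputs. The functions and the wiring may vary with the node and the step, but they are fixed in advance and do not depend on $x^0$. An output at step $i$ depends on the later noise and on at most $\nu$ initial states. We can take $\nu=N$ for any readout of the lattice, and $\nu=k^i$ for a single node if all nodes have at most $k$ inputs.

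We use Le Cam's two point method \cite{Tsybakov}. Displace $x^0$ by $d_0$, where $|d_0|=\min(\sigma/\sqrt\nu,\ c_0/H_i)$ and $i\ge1$. Let $K=\max_I|f''|$. We choose the constant $c_0\le1/(2K)$ small enough that $x^0+d_0\in I$ for one choice of sign, which is possible since $H_i\ge1/\max_I|f'|$.

The separation of the two noise free orbits obeys $d_{j+1}=\lambda_{j+1}d_j(1+t_j)$, with $|t_j|\le K|d_j|/(2|\lambda_{j+1}|)$. As long as $|d_j|\le2|d_0|P_{0,j}$, the $|t_j|$ sum to at most $K|d_0|H_i\le1/2$. By induction,
\begin{equation}
\tfrac12|d_0|P_{0,j}\le|d_j|\le2|d_0|P_{0,j}\qquad(j\le i).
\end{equation}
The two Gaussian laws of the $\nu$ initial states have means at most one standard deviation apart. Their total variation distance is less than $1/2$, and the same holds for the two laws of the output. So from at least one of the two starting points, with probability at least $1/4$, the output misses its noise free orbit by at least
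\begin{equation}\label{Lower}
\frac{|d_i|}2\ge\frac14\min\Big(\frac{\sigma P_{0,i}}{\sqrt\nu},\ \frac{c_0P_{0,i}}{H_i}\Big).
\end{equation}
Two starting points are needed in any such statement, since a rule could have one orbit built into it.

Along a chaotic orbit $S_i/P_{0,i}^2$ is bounded. In the range of Eq.~(\ref{Window}), Eq.~(\ref{Lower}) with $\nu=N$ therefore shows that no coupling improves the order $\sigma^2S_i/N$ from both starting points.

To obtain an error of order one, let $x^0$ be typical for an ergodic invariant measure with Lyapunov exponent $\Lambda>0$. Extend the stationary orbit to negative times. Then
\begin{equation}
\frac{H_i}{P_{0,i}}\le\sum_{j=-\infty}^{i-1}\frac1{P_{j,i}\,|\lambda_{j+1}|}.
\end{equation}
The right side is a stationary ergodic sequence in $i$, and it is finite almost surely by Birkhoff's theorem run backward. Hence it lies below some constant on a set of steps with positive limiting density. Consecutive steps in such a set have ratio tending to one. At these steps the bound in Eq.~(\ref{Lower}) is at least a positive constant as soon as $\sigma P_{0,i}\ge\sqrt\nu$. Taking $\nu=N$ and $\nu=k^i$ gives the following.

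\medskip\noindent
\textbf{Theorem 2.} \emph{Let the noise be Gaussian, and fix an ergodic invariant measure with exponent $\Lambda>0$. There is a $c_1>0$ such that, for almost every $x^0$, every $\sigma>0$ and every lattice, an error of at least $c_1$ occurs with probability at least $1/4$, from $x^0$ or from a point within $\sigma/\sqrt\nu$ of it,}
\begin{enumerate}
\item[(a)] \emph{in any readout of the lattice, by step $(1+o(1))\ln N/(2\Lambda)$;}
\item[(b)] \emph{at any given node, by a step independent of $N$, if all nodes have at most $k<e^{2\Lambda}$ inputs.}
\end{enumerate}

Part (a) matches the time in Theorem 1. Part (b) applies with $\Lambda=\Lambda_*$. Indeed, take a weak limit of the empirical measures of orbit segments that maximize $P_{0,i}$. It is invariant, and its exponent is at least $\Lambda_*$ because $\ln|f'|$ is upper semicontinuous. No invariant measure has a larger exponent, so some ergodic component attains $\Lambda_*$.

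For a polynomial map and $k\ge\deg f$, the threshold is therefore $e^{2\Lambda_*}$. Above it, by Eq.~(\ref{AllOrbits}), the nodes follow every orbit to within $O(\sigma)$ for a time that diverges with $N$. Below it no coupling achieves this, however weak the noise.

\section{Analysis of Examples}\label{Examples}

We apply the results to the three settings considered in Ref.~\cite{Kia}. No simulations are used.

\subsection{Quadratic Map}

Let $f[x]=1-2x^2$ on $[-1,1]$. The slope is at most 4 in absolute value and equals 4 at the fixed point $-1$, so $e^{2\Lambda_*}=16$. Thus 17 inputs suffice to follow all orbits, and 15 do not. Lebesgue almost every orbit has $\Lambda=\ln2$, and a lattice with $17N$ links follows it for $(1+o(1))\log_4N$ steps. The coupling is
\begin{equation}
F=\frac1k\sum_af[x_a]+\frac{2}{k(k-1)}\sum_{a<a'}(x_a-x_{a'})^2 .
\end{equation}
This is the usual averaging plus a pairwise term that vanishes in synchrony.

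The extra term matters. Any weighted average of the values $f[x_n^0]$ has mean $f[x^0]-2\sigma^2$. Its mean square deviation is at least $4\sigma^4$, so after one step Eq.~(\ref{Robustness}) gives $R\le17/(4\sigma^2)$ for every $N$. This includes the optimal global coupling of Ref.~\cite{Kia}.

For the first $m$ steps our lattice can be solved exactly. The inputs are independent, so every node has mean $\xi_i$, and the products in Eq.~(\ref{Polar}) are orthogonal. The variance of a node obeys
\begin{equation}
v_0=\sigma^2,\qquad v_{i+1}=\sigma^2+\frac{16\xi_i^2}{k}\,v_i+\frac{8}{k(k-1)}\,v_i^2\qquad(i<m).
\end{equation}
For $k=17$ the right side is at most $\sigma^2+\frac{16}{17}v_i+\frac1{34}v_i^2$. If $\sigma^2\le1/34$, induction gives $v_i\le34\sigma^2$ for all $i\le\log_{17}N$. This bound holds for every initial condition and every $m$, with no exceptional event.

\subsection{Sine Map}

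Let $f[x]=\sin[\pi x]$ on $[0,1]$. The largest slope is attained at the fixed point 0, so $e^{2\Lambda_*}=\pi^2$ and nine inputs cannot follow all orbits. Let $g$ be the Taylor polynomial of degree $k=2m$. On the disk $|x|\le2$ its error is at most $(C/k)^k$, which is less than $k^{-k/2}=1/N$ for large $m$. Theorem 1 therefore holds with $k\sim2\ln N/\ln\ln N$ inputs.

A fixed number of inputs cannot make the update unbiased for all input laws, by an argument of Halmos \cite{Halmos}. If $k$ independent inputs have a common law on two given points, the mean output is a polynomial in the mean input, and the sine is not a polynomial. This does not exclude a rule with boundedly many inputs that is tailored to one noise law.

\subsection{Local Coupling}

On a ring with nearest neighbor coupling, a node depends on at most $\nu=2i+1$ initial states. The proof of Theorem 2 then gives an error of order one by step $(1+o(1))\ln(1/\sigma)/\Lambda$ as $\sigma\to0$, for every $N$ and every coupling function. To leading order this is the step at which $\sigma^2S_i$ reaches one for an isolated map. The value $R\approx N$ observed on a five node ring in Ref.~\cite{Kia} thus does not lead to a comparable gain on large rings.

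\section{Conclusions}\label{End}

We have shown that the factor $N$ in noise robustness survives at fixed noise and on sparse lattices, up to a relative correction of order $\sigma$. The polar form removes the bias, and the de Bruijn wiring averages fluctuations faster than the chaos amplifies them. The lattice follows a chaotic orbit for $\ln N/(2\Lambda)$ steps to leading order, which is optimal for Gaussian noise. For polynomial maps we have also located the threshold $e^{2\Lambda_*}$ for the number of inputs, provided that this number is at least the degree.

Several questions remain. The value of $\sigma_0$ from the general proof is very small, and we obtained a practical value only for the first $m$ steps of the quadratic map. We have not settled the borderline case $k=e^{2\Lambda_*}$, nor whether boundedly many inputs can serve maps that are not polynomials. As in Ref.~\cite{Kia}, noise enters only through the node states, and errors in the coupling function itself would need a separate analysis.

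\end{document}
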